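# Interface Depinning Near Zero Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical exponents of a driven interface in a random medium are known as expansions about the upper critical dimension $D=4$. At the opposite end only the single-particle value $\zeta=2$ of the roughness exponent is known. We construct an expansion about $D=0$. The interface is placed on a hierarchical network of springs whose dimension $D$ varies continuously. For strong Gaussian disorder, of random-field or random-bond type, we prove that $\zeta=2-D+cD^2+o(D^2)$ and $\nu=1/D+c+o(1)$. The constant $c$ is fixed by a nonlinear eigenvalue problem and obeys $0.34<c<0.47$. The derivation uses no expansion in the disorder. It rests on an exact recursion for the pinning force and on the stability of a fixed point that describes rare traps.

## I. INTRODUCTION

An elastic interface among quenched impurities stays at rest until the driving force $F$ exceeds a threshold $F_c$. At threshold, its displacements over a distance $L$ grow as $L^\zeta$. Away from threshold this behavior ends at a length $\xi\sim|F-F_c|^{-\nu}$, with $\nu=1/(2-\zeta)$. A central problem is to find how $\zeta$ depends on the interface dimension $D$.

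The systematic results come from the functional renormalization group (RG) in $D=4-\epsilon$. Leschhorn, Nattermann, Stepanow and Tang [1,2] obtained $\zeta=\epsilon/3$ to first order. Narayan and Fisher [3] suggested that this value might be exact, but the simulations in Ref. [1] gave rougher interfaces. The two-loop calculation [4] confirmed the deviation. Semeikin and Wiese [5] reached three loops,

$$\zeta=\epsilon/3+0.04777\,\epsilon^2-0.06835\,\epsilon^3+O(\epsilon^4).$$

This series deteriorates quickly as $D$ decreases. The best estimates in Ref. [5] therefore impose the value $\zeta=2$ at $D=0$, which Le Doussal and Wiese [6] derived for a single particle from record statistics. To our knowledge, no correction to this value has been calculated.

The present paper gives the next two terms, with a proof. Noninteger dimensions are realized on a hierarchical network. Hierarchical elasticity was used for depinning in the simulations of Vandembroucq and Roux [7], who found the same exponents as in the Euclidean long-range problem. Our recursion for small $D$ is related to that of a directed polymer on the diamond lattice [8], and its limit is a variant of the Derrida–Retaux map [9]. We use no results on these two models.

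The mechanism is simple. For small $D$, a region is pinned when both of its halves sit in rare, strong traps. Trap strengths have nearly exponential tails, and adding two such variables leaves the decay rate unchanged. The fluctuation of the total pinning force thus hardly grows with $L$, whereas a sum of typical forces would fluctuate as $L^{D/2}$. Dividing by the stiffness $L^{D-2}$ gives $\zeta\approx2-D$. The term of order $D^2$ arises because there are too few weak traps to continue the exponential law below the typical strength.

Section II defines the model and states the result. In Sec. III we bound one step of the recursion from both sides. Section IV treats the RG flow and the exponents. Section V compares with the $\epsilon$-expansion, and Sec. VI lists what remains open. Longer calculations are in the Appendices.

## II. THE MODEL AND SOME BASIC PROPERTIES

### A. The model

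The sites are $x=0,1,2,\dots$. If $2^j$ is the largest power of two dividing $x\ge1$, then $x$ is joined to $x-2^j$ by a spring of stiffness

$$K_j=\gamma(1-1/\mu)\,\mu^{-j},\qquad \mu=2^{2/D-1}.\tag{1}$$

An interval $[m2^n,(m+1)2^n)$ is a *block* of level $n$, and its left end is its *root*. A block of level $n+1$ consists of two blocks of level $n$ whose roots are joined by $K_n$. We call the right one the *pendant*.

We assign the linear size $L_n=2^{n/D}$ to a block of level $n$. It then contains $L_n^D$ sites and is held with a stiffness $K_n\propto L_n^{D-2}$. These are the relations obeyed by a $D$-dimensional lattice with $D<2$.

The equation of motion is that of Ref. [1], with the Laplacian of this network:

$$\partial_tz(x)=\sum_yK_{xy}\,[z(y)-z(x)]+F-\varphi(x,z(x)).\tag{2}$$

The pinning forces $\varphi(x,\cdot)$ are independent stationary Gaussian processes of mean zero. Their correlator $\Delta(z)$ is smooth, has $\Delta(0)=1$, and vanishes for $|z|\ge1$. Both random-field and random-bond correlators are allowed. Small $\gamma$ means strong pinning.

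We clamp $z(0)=0$. A configuration is *blocked* if the right-hand side of (2) is nonpositive at every other site. We study the lowest blocked configuration. By the no-passing property [10], this is where an interface arriving from far below stops.

### B. The result

The large parameter of the theory is

$$\Lambda=\ln\frac{\mu^2}{\mu-1}=\frac{2\ln2}{D}+O(1).$$

The constant $\kappa$ is defined by the eigenvalue problem

$$\int_0^{x+1}g(u)\,g(x+1-u)\,du={\rm const}\times e^{\kappa x}g(x),\qquad x\ge0.\tag{3}$$

We will see that it has a unique solution $\kappa$ with $g>0$ and $-4\le(\ln g)''\le0$, and that $1/3\le\kappa\le9/20$.

**Theorem.** *For every sufficiently small $D$ there is a $\gamma_0(D)>0$ such that the following holds for $\gamma\le\gamma_0$. There are a threshold $F_c$ and force scales $\sigma_n$ such that, in distribution and for every $F$,*

$$z(2^n)=K_n^{-1}\left[\,2^n(F-F_c)+\sigma_nw_n\right].\tag{4}$$

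*The random variables $w_n$ do not depend on $F$, and $C^{-1}\le{\rm Var}\,w_n\le\langle w_n^2\rangle\le C$ with $C=C(D)$. As $D\to0$, uniformly in $\gamma\le\gamma_0$,*

$$\limsup_{n\to\infty}\left|\Lambda\ln(\sigma_{n+1}/\sigma_n)-\kappa\right|\to0.\tag{5}$$

At threshold we define $\zeta$ by $\langle[z(2^n)-z(0)]^2\rangle\sim L_n^{2\zeta}$. The two terms in (4) balance when $|F-F_c|=2^{-n}\sigma_n\sim L_n^{-1/\nu}$, which defines $\nu$. Since $K_n^{-1}\propto L_n^{2-D}$, the theorem gives

$$\boxed{\;\zeta=2-D+cD^2+o(D^2),\qquad \nu=\frac1D+c+o(1),\qquad c=\frac{\kappa}{2\ln^22}\;}\tag{6}$$

These formulas hold whether the exponents are defined by upper or by lower limits in $n$.

Below, $o(1)$ refers to $\Lambda\to\infty$ and is uniform in $n$ and in $\gamma\le\gamma_0$.

### C. Exact recursion

Cut a block of level $n$ out of the network. Let $\Phi_n(u)$ be the largest extra force on its root for which it has a blocked configuration with the root at height $u$. Thus $\Phi_0=\varphi-F$.

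A pendant with landscape $\Phi_n'$, attached to a root at height $u$, can hold that root back with at most the force

$$\Psi_n(u)=\max\{K_n(u-v):\ K_n(u-v)\le\Phi_n'(v)\}.$$

Hence

$$\Phi_{n+1}=\Phi_n+\Psi_n,\tag{7}$$

where the two terms are independent stationary processes. By induction they are upper semicontinuous, and their local maxima have positive parts with finite moments of all orders. All maxima used below are therefore finite and attained.

We note three consequences of the definition.

1. The function $\Psi_n(u)-K_nu$ is nonincreasing.
2. Replacing $\Phi_n'$ by $\Phi_n'-f$ replaces $\Psi_n(u)$ by $\Psi_n(u+f/K_n)-f$. In distribution, the force $F$ therefore only subtracts $2^nF$ from $\Phi_n$ and $\Psi_n$. We take $F=0$ unless stated otherwise.
3. The site $2^n$ is the root of a pendant attached to the origin, so $z(2^n)=-\Psi_n(0)/K_n$.

For $k>0$ we introduce the envelope

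$$Y_n^k(w)=\max_{u\le w}\,[\Phi_n(u)+k(u-w)].$$

The event $\Psi_n(0)\ge s$ is the event that the envelope of $\Phi'_n$ with $k=K_n$ is at least $s$ at $w=-s/K_n$. So $\Psi_n(0)$ has the distribution of $Y_n^{K_n}(0)$. It is convenient to use the slightly larger slope

$$k_n=\gamma\mu^{-n}=K_n+k_{n+1}.$$

We write $Y_n$ for $Y_n^{k_n}(0)$.

## III. THE PINNING FORCE OF A BLOCK

### A. Upper bound

Let $Y(w)$ be the envelope of a stationary process with slope $k$. Since $Y(w)+kw$ is nondecreasing, stationarity gives, for $\delta>0$,

$$P\big(Y(0)<t\le Y(\delta)+k\delta\big)=P(t-k\delta\le Y<t).\tag{8}$$

Let $\Phi$ and $\Psi$ be independent and stationary, with $\Psi(u)-Ku$ nonincreasing. Let $Y'$ be the envelope of $\Phi+\Psi$ with slope $k$, and $Y$ that of $\Phi$ with slope $k+K$.

The event $Y'(0)<t\le Y'(\delta)+k\delta$ says that $\Phi+\Psi+ku$ first reaches $t$ in $(0,\delta]$. We have $\Psi(u)\ge\Psi(0)+Ku$ for $u\le0$, and the opposite inequality for $u>0$. The event therefore implies

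$$Y(0)<t-\Psi(0)\le Y(\delta)+(k+K)\delta.$$

Apply (8) to both events, integrate over $t$ against a nonnegative test function, and let $\delta\to0$. This gives an inequality between measures,

$$k\,{\rm law}(Y')\le(k+K)\,{\rm law}\big(Y+\Psi(0)\big).$$

We use it twice. The choice $\Psi\equiv0$ gives

$${\rm law}(\Psi_n(0))\le\frac{\mu}{\mu-1}\,{\rm law}(Y_n).\tag{9}$$

Applied to (7), it gives ${\rm law}(Y_{n+1})\le\mu\,{\rm law}(Y_n+\Psi_n(0))$. The density $p_n$ of $Y_n$ thus obeys

$$p_{n+1}\le e^\Lambda\,p_n*p_n.\tag{10}$$

### B. Reweighting to rare traps

We write $Y_n=s_n+\sigma_nX_n$ and choose $s_n$ and $\sigma_n$ so that

$$\langle e^{\Lambda X_n}\rangle=\langle X_ne^{\Lambda X_n}\rangle=1.\tag{11}$$

These numbers will be constructed inductively. In particular,

$$P(X_n\ge x)\le e^{-\Lambda x}.\tag{12}$$

The running coupling of our RG is the function $G_n(x)$, defined as $e^{\Lambda x}$ times the density of $X_n$. By (11) it is a probability density of mean one.

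For the next level put $X'=(Y_{n+1}-2s_n)/\sigma_n-1$. Let $H(x)$ be $e^{\Lambda x}$ times the density of $X'$. Then (10) reads

$$H(x)\le\bar H(x):=(G_n*G_n)(x+1).\tag{13}$$

For $x<0$ the function $H$ is negligible, because it is $e^{\Lambda x}$ times a probability density. We now show that (13) is asymptotically an equality for $x>0$.

### C. Lower bound

We assume that

$$\sigma_0\ge3\Lambda^4\gamma,\qquad1\le\frac{\sigma_{j+1}}{\sigma_j}\le\frac32,\qquad|s_{j+1}-2s_j|\le2\sigma_j\quad(j<n).\tag{14}$$

These conditions are verified in Sec. IV.C. In this subsection we set $F=2^{-n}s_n$ and measure forces in units of $\sigma_n$. Then $Y_n$ is distributed as $X_n$, and $Y_{n+1}$ as $X'+1$.

Put $r=\Lambda^{-2}$ and $\ell=r/k_n$. We place *cells* of length $\ell$ periodically on the height axis, with gaps $r\ell$ between them. For a cell $I$ let $M_I=\max_I\Phi_n$ and $q(t)=P(M_I\ge t)$. Equations (8) and (12) give

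$$P(t\le X_n<t+r)\le q(t)\le P(X_n\ge t-r)\le2e^{-\Lambda t}.\tag{15}$$

In Appendix A we construct variables $\tilde M_I\le M_I$ that are independent for different cells. Their tail $\tilde q$ satisfies

$$\tilde q(t)\ge q(t)-e^{-\Lambda^2/2}\qquad(t\ge0).\tag{16}$$

Fix a small $\alpha>0$ and let $\alpha\le x\le2/\alpha$. Take a cell $I=[u-\ell,u]$ with $u\le0$ for the root half, and a cell $I'=[v-\ell,v]$ for the pendant. Define

$$t=K_n(u-v)+r,\qquad t'=x+1+3r-k_{n+1}u-t.$$

Let $A_{uv}$ be the event that $\tilde M_{I'}\ge t$ for the pendant and $\tilde M_I\ge t'$ for the root half. On this event $\Psi_n\ge t-2r$ throughout $I$. Hence

$$Y_{n+1}\ge t'+t-2r+k_{n+1}(u-\ell)\ge x+1.$$

We keep only the pairs for which $t$ and $t'$ both lie in $[\alpha/2,1/\alpha]$.

These events rarely occur together. With constants depending on $\alpha$, there are at most $C\mu\Lambda^4$ of them. Each has probability at most $4e^{-\Lambda(1+\alpha)}$, so the probabilities sum to $o(1)$. Events without a common cell are independent. A given event shares a cell with at most $C\Lambda^2$ others, each of which has conditional probability at most $2e^{-\Lambda\alpha/2}$. Inclusion–exclusion therefore gives

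$$P(X'\ge x)\ge(1-o(1))\sum P(A_{uv}).$$

We average this bound over the offsets of the two arrays of cells. The map $(u,v)\mapsto(t,t')$ has Jacobian $K_nk_{n+1}$ in absolute value, and $(\ell^2K_nk_{n+1})^{-1}=e^\Lambda/r^2$. The averaged sum is thus

$$\frac{e^\Lambda}{(1+r)^2}\iint\frac{\tilde q(t)}r\,\frac{\tilde q(t')}r\,dt\,dt'.$$

The integral runs over $t+t'\ge x+1+3r$ with $t,t'\in[\alpha/2,1/\alpha]$.

By (15), $q/r$ is at least the density of $X_n$ minus an independent uniform variable on $[0,r]$. Let $X^{(1)}$ and $X^{(2)}$ be independent copies of $X_n$. Using (16), we obtain

$$P(X'\ge x)\ge(1-o(1))\,e^\Lambda P\big(X^{(1)}+X^{(2)}-1\ge x+5r;\ \alpha\le X^{(1)},X^{(2)}\le1/\alpha\big)-e^{-\Lambda^2/3}.$$

Finally, multiply by $(\Lambda+\omega)e^{(\Lambda+\omega)x}$ with $0\le\omega\le1/2$, and integrate over $\alpha\le x\le2/\alpha$. Since $\Lambda r\to0$,

$$\int_0^\infty e^{\omega x}H\,dx\ge(1-o(1))\int_{2\alpha}^\infty e^{\omega x}\bar H_\alpha\,dx-o(1).\tag{17}$$

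Here $\bar H_\alpha$ is defined like $\bar H$, with $G_n$ restricted to $[\alpha,1/\alpha]$.

## IV. RENORMALIZATION GROUP

### A. The fixed point

Equations (13) and (17) lead to the map

$$(Th)(x)=(h*h)(x+1),\qquad x\ge0.$$

It commutes, up to a constant factor, with the *tilt* $h\to e^{ax}h$. It therefore acts on the slopes $S[h]=h'/h$ modulo constants.

Let $\mathcal C$ be the class of positive functions on $[0,\infty)$ whose slope is nonincreasing and Lipschitz with constant 4. In Appendix B we show that $T$ maps $\mathcal C$ into itself and is a strict contraction in the complete metric given by

$$\|S\|_*=\inf_b\,\sup_{x\ge0}\frac{|S(x)-b|}{1+\beta x},\tag{18}$$

for a suitable $\beta>0$. So there is a unique fixed slope modulo constants, and it attracts all of $\mathcal C$. This is the solution of (3).

We now fix the tilt and the normalization. Let $E$ be the space of functions on the real line with norm $\|G\|=\int|G|\,e^{|x|/2}dx$. With $\Theta$ the step function, define

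$$(RG)(x)=Z^{-1}e^{-ax}\,\Theta(x)\,(G*G)(x+1),\tag{19}$$

where $a=a(G)$ and $Z$ are chosen so that $RG$ has mass one and mean one. Let $g_*\in\mathcal C$ be the solution of (3) with mass one and mean one. Then $Rg_*=g_*$ and $a(g_*)=\kappa$.

Start from $g_0=\Theta(x)e^{-x}$. The slopes of $R^ng_0$ converge locally uniformly modulo constants. The constants converge too. Indeed, an unbounded extra tilt would send the mean to $0$ or $\infty$, and a nonzero limiting tilt would move it away from one. A log-concave density on $[0,\infty)$ of mean one satisfies $\int e^{tx}g\le1/(1-t)$ for $0\le t<1$ [11]. This controls the tails, so $R^ng_0\to g_*$ in $E$.

The set $\mathcal K=\{R^ng_0\}\cup\{g_*\}$ is therefore compact. For $G\in\mathcal K$, the density $(G*G)(x+1)$ has mean one on $[-1,\infty)$. Removing its part at $x<0$ raises the mean, so $a(G)>0$.

The derivative of the mean with respect to $a$ is minus a variance. By the implicit function theorem, $a$ and $R$ are smooth on a neighborhood of $\mathcal K$, with bounded first and second derivatives. We fix a small $c_0>0$ such that $4c_0\le a\le1/c_0$ there.

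### B. Stability

The true $G_n$ need not be log-concave, so we need stability in all of $E$. The linearization of $R$ at $g_*$ is

$$\mathcal L\delta=2Z^{-1}\Theta(x)e^{-\kappa x}(g_**\delta)(x+1)-(b_1+b_2x)g_*,$$

where $b_1$ and $b_2$ make the mass and the first moment vanish. Convolution with $g_*$ gives equicontinuity under translations, and the factor $e^{-\kappa x}$ gives tightness. So $\mathcal L$ is compact by the Kolmogorov–Riesz criterion. Its range consists of functions supported on $x\ge0$.

Take $\delta=g_*f$ with $f$ smooth and of compact support. Then $\mathcal L^m\delta=g_*f_m$, where $f_m$ is $A^mf$ minus its projection on affine functions in $L^2(g_*dx)$. Here $A$ is the averaging operator of Appendix B at $h=g_*$, which maps affine functions to affine functions. That Appendix gives $\|(A^mf)'\|_*\to0$. Hence $\|\mathcal L^m\delta\|\to0$.

Such $\delta$ are dense among the functions of $E$ supported on $x\ge0$. If the compact operator $\mathcal L$ had an eigenvalue of modulus at least one, the corresponding left eigenvector would vanish on this dense set, which is impossible. The spectral radius of $\mathcal L$ is therefore less than one.

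### C. Flow at finite $\Lambda$

Appendix D shows that $\gamma_0$ can be chosen so that $\|G_0-g_0\|=o(1)$ and the first condition in (14) holds.

Let $d_n$ be the distance of $G_n$ from $\mathcal K$, and put $d_{-1}=0$. Suppose that $d_0,\dots,d_n$ are below a small constant. We show that the next step can be constructed, with

$$\frac{\sigma_{n+1}}{\sigma_n}=\frac1{1-a_n/\Lambda},\tag{20}$$

$$\|G_{n+1}-RG_n\|+|a_n-a(G_n)|\le\mathcal E_n:=C(d_n^2+d_{n-1}^2)+o(1).\tag{21}$$

**Comparison of $H$ with $\bar H$.** Write $G_n=G+\delta$ with $G\in\mathcal K$ and $\|\delta\|=d_n$. Then $\bar H$ is the sum of a *regular part* $(G*G+2G*\delta)(x+1)$ and a remainder of norm $O(d_n^2)$. The regular parts are uniformly bounded in $E$ and equicontinuous under translations. They are therefore uniformly integrable, and

$$\int_{-2\alpha}^{2\alpha}\bar H\,dx\le Cd_n^2+\varepsilon(\alpha).$$

Here and below $\varepsilon(\alpha)$ denotes a quantity that tends to zero with $\alpha$.

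The same bound at the previous step, together with (13) and Eq. (22) below, shows that $G_n$ has mass at most $Cd_{n-1}^2+\varepsilon(\alpha)+o(1)$ in $[-\alpha,\alpha]$. For $n=0$ this follows from $\|G_0-g_0\|=o(1)$.

Take $\omega=1/2-c_0$. With the weight $e^{\omega|x|}$, the part of $G_n$ at $x<-\alpha$ has mass at most $e^{-(\Lambda-1)\alpha}$. The part at $x>1/\alpha$ has mass at most $Ce^{-c_0/\alpha}$. These estimates bound $\bar H-\bar H_\alpha$.

We insert them into (17), use $H\le\bar H$, and let $\alpha\to0$ slowly as $\Lambda\to\infty$. For any fixed $B$ this gives

$$\int_0^\infty e^{\omega x}|\bar H-H|\,dx+\int_{-\infty}^0e^{B|x|}H\,dx\le\mathcal E_n.$$

For the second integral we used $H\le\bar H$ on $[-\alpha,0]$ and the factor $e^{\Lambda x}$ in $H$ on $x<-\alpha$.

**Restoring the normalization.** Put

$$Z(a)=\int e^{-ax}H\,dx,\qquad\rho=(1-a/\Lambda)^{-1},\qquad b=\rho\,\Lambda^{-1}\ln Z(a).$$

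The variable $X_{n+1}=(X'-b)/\rho$ satisfies the first condition in (11), and

$$G_{n+1}(x)=\rho\,\tilde G(b+\rho x),\qquad\tilde G=e^{-ax}H/Z(a).\tag{22}$$

The second condition in (11) requires $\tilde G$ to have mean $b+\rho=1+O(1/\Lambda)$.

For $3c_0\le a\le2/c_0$, the functions $e^{-ax}H$ and $e^{-ax}\Theta\bar H$ differ by $O(\mathcal E_n)$ in the stronger norm with weight $e^{(1/2+c_0)|x|}$. The mean of the second function equals one at $a(G_n)$, and its derivative in $a$ is bounded away from zero nearby. So there is a solution $a_n=a(G_n)+O(\mathcal E_n)$. At this value, $\tilde G$ is within $O(\mathcal E_n)$ of $RG_n$ in the stronger norm.

The affine substitution in (22) is uniformly bounded from the stronger norm to $E$, and it tends strongly to the identity. The regular parts, multiplied by $\Theta e^{-ax}$, form a precompact set in the stronger norm, so on them the convergence is uniform. The remainder is $O(d_n^2)$. This proves (20) and (21). Since $\rho=1+O(1/\Lambda)>1$ and $s_{n+1}-2s_n=(1+b)\sigma_n$, the conditions (14) also hold at the next level.

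**Closing the induction.** By Sec. IV.B there is an equivalent norm in which $\|\mathcal L\|=\vartheta<1$. Let $e_n$ be the distance of $G_n$ from $g_*$ in this norm. Near $g_*$, Eq. (21) gives

$$e_{n+1}\le\vartheta e_n+C(e_n^2+e_{n-1}^2)+o(1).$$

Choose a small $e_*$ with $\vartheta+2Ce_*<1$. Then choose $n_0$ such that $R^ng_0$ is within $e_*/2$ of $g_*$ for $n\ge n_0$. Neither choice depends on $\Lambda$.

For the finitely many steps $n\le n_0+1$, Eq. (21) gives $G_n=R^ng_0+o(1)$. After that the inequality above keeps $e_n\le e_*$, so the construction continues for all $n$. The same inequality gives $\limsup_ne_n=o(1)$. Hence $\limsup_n|a_n-\kappa|=o(1)$, and (20) yields (5).

### D. Critical exponents

By (14), the limit $F_c=\lim2^{-n}s_n$ exists, and $|s_n-2^nF_c|\le4\sigma_n$. The second and third properties in Sec. II.C give (4) with

$$w_n=\big(2^nF_c-\Psi_n(0)\big)/\sigma_n.$$

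It remains to bound the moments of $V_n=(\Psi_n(0)-s_n)/\sigma_n$.

Equations (9) and (12) give the upper tail $P(V_n\ge x)\le2e^{-\Lambda x}$. Since $K_n<k_n$, the variable $V_n$ is stochastically larger than $X_n$.

The densities $G_n$ stay close to $\mathcal K$, so their mass on $[1,2]$ is bounded below. Hence $P(1\le X_n\le2)\ge C^{-1}e^{-2\Lambda}$. Together with $P(V_n<1/2)\ge1/2$, this bounds the variance of $V_n$ from below, uniformly in $n$.

By (15) and (16), the same estimate gives $\tilde q(1)\ge q_0(\Lambda)>0$. If one of the first $m$ cells below height zero has $\tilde M_I\ge1$, then $X_n\ge1-2r(m+1)$. Independence of the cells gives

$$P\big(X_n<1-2r(m+1)\big)\le(1-q_0)^m.$$

Both tails of $V_n$ are thus exponential, uniformly in $n$. This completes the proof of the theorem.

Equation (5) says that $\sigma_n$ grows as $L_n$ to the power $D(\kappa+o(1))/(\Lambda\ln2)=cD^2+o(D^2)$, which is (6). The bounds on $\kappa$ in Appendix C give $0.34<c<0.47$. An extrapolation described there suggests $c\approx0.42$.

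## V. COMPARISON WITH THE $\epsilon$-EXPANSION

Equation (6) shows that, for small $D$ on this network, $\zeta$ lies strictly between the equilibrium value $(4-D)/3$ and the perturbative value $(4-D)/2$. The Harris-type condition $1/\nu\le(D+\zeta)/2$ of Ref. [1] holds as a strict inequality.

The rest of this section is an interpolation and is not part of the proof. It assumes that (6) can be joined to the Euclidean problem.

The product $D\nu$ is a convenient quantity. It equals $2-\epsilon/6+O(\epsilon^2)$ near four dimensions and $1+cD+o(D)$ near zero. Matching the one-loop result to the value $D\nu=1$ at $D=0$ gives

$$D\nu\approx2-\epsilon/6-\epsilon^2/48.\tag{23}$$

Matching also the slope, with $c\approx5/12$, gives

$$D\nu\approx2-\epsilon/6-\epsilon^3/192.\tag{24}$$

| $\zeta$ | $D=1$ | $D=2$ | $D=3$ |
|---|---|---|---|
| One loop [1] | 1 | 0.667 | 0.333 |
| Three loops, Padé–Borel [5] | 1.101 | 0.725 | 0.355 |
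| Same, with $\zeta(0)=2$ imposed [5] | 1.266 | 0.753 | 0.357 |
| Eq. (23) | 1.238 | 0.737 | 0.345 |
| Eq. (24) | 1.264 | 0.769 | 0.359 |
| Reference values quoted in [5] | 1.25 | 0.753(2) | 0.355(10) |

With only one-loop input, the two interpolations bracket the reference values and lie within 3% of them. They are not more accurate than the constrained three-loop resummation. They do suggest that the behavior found near $D=0$ accounts for most of the discrepancy noticed in Ref. [1].

## VI. SUMMARY

We have determined the static depinning exponents through second order about zero dimension. The result (6) holds for every smooth Gaussian correlator of finite range, so random-field and random-bond disorder agree to this order. The fixed point is a distribution of rare trap strengths, and $\kappa$ measures how fast its exponential decay rate drifts with scale.

The proof is restricted to the network (1) and to strong pinning. We expect the term $-D$ to be independent of how the dimension is continued, whereas $c$ may depend on the branching of the network. Neither statement is proved here. We have not shown that the upper and lower exponents coincide exactly at fixed $D$. The dynamic and velocity exponents are not treated.

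## APPENDIX A: LOCALITY

We use the units and the value of $F$ of Sec. III.C. Let $J$ be the cell $I$ enlarged by $r\ell/3$ on each side. Define $\tilde M_I$ like $M_I$, but allow only configurations with all heights in $J$. By (14), the intervals $J$ of different cells are at least a unit distance apart. The $\tilde M_I$ are therefore independent.

For $j<n$, Eq. (14) gives

$$|s_j-2^jF|\le\sum_{i=j}^{n-1}2^{j-i-1}|s_{i+1}-2s_i|\le2.$$

By (9) and (12), $Y_j$ and $\Psi_j(u)$ then exceed $2+t$ with probabilities at most $e^{-\Lambda t}$ and $2e^{-\Lambda t}$, for $t\ge0$.

On an interval of length $1/k_j$, the function $\Phi_j$ exceeds its envelope at the right end by at most one. The function $\Psi_j$ exceeds its value at the left end by at most one. At most $2\mu^{n-j}$ such intervals cover $J$, and there are $2^{n-j}$ sub-blocks of level $j$.

Put $B_j=3+(n-j)\Lambda$. It follows that $\Phi_j\le B_j$ and $\Psi_j\le B_j$ on $J$, for all sub-blocks of all levels $j<n$, except on an event of probability at most

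$$6\sum_{m\ge1}\big(2\mu e^{-\Lambda^2}\big)^m\le e^{-\Lambda^2/2}.$$

Outside this event, consider a blocked configuration with its root in $I$ and an extra force $M_I\ge0$. We descend through the levels.

Suppose that a sub-block of level $j+1$ has its root in $J$ and receives from outside a force $\tau\ge-\sum_{i=j+1}^{n-1}B_i$. This force splits as $\tau=\tau'+\tau''$, where $\tau''$ is transmitted to the pendant through the spring $K_j$. Both halves are blocked, so $\tau'\le\Phi_j\le B_j$ and $\tau''\le\Psi_j\le B_j$. Both forces are then at least $-\sum_{i=j}^{n-1}B_i$. The spring is thus stretched by at most $(n-j)B_j/K_j$ in absolute value.

A path from the root crosses at most one spring of each level. Its total displacement is at most

$$\frac2{k_n}\sum_{m\ge1}m(3+m\Lambda)\mu^{-m}\le\frac{C\Lambda}{\mu k_n}<\frac{r\ell}3.$$

The roots therefore remain in $J$, and the descent continues to single sites. So $\tilde M_I=M_I$, which proves (16).

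## APPENDIX B: CONTRACTION OF THE MAP $T$

Let $h\in\mathcal C$, $S=S[h]$ and $y=x+1$. Let $U$ have the density

$$\pi(u)=\frac{h(u)h(y-u)}{(h*h)(y)},\qquad0\le u\le y,$$

with distribution function $\Pi$. This density is symmetric about $y/2$ and unimodal. Hence $|U-y/2|$ is stochastically smaller than it would be for the uniform density.

### 1. Invariance of $\mathcal C$

Convolution preserves log-concavity, so $(\ln Th)''\le0$. For the other bound write

$$(h*h)(y)=y\int_0^1h(sy)\,h((1-s)y)\,ds.$$

The second derivative of the logarithm of a mixture is at least the average of the second derivatives of the logarithms. With $s=U/y$, this gives

$$(\ln Th)''\ge-y^{-2}-4\langle s^2+(1-s)^2\rangle\ge-1-8/3>-4.$$

### 2. A Markov kernel for slopes

Put $(Af)(x)=2\langle f(U)\rangle$. Integration by parts gives

$$(Af)'(x)=\int_0^yW(x,u)f'(u)\,du,\qquad W=-2\,\partial_y\Pi(u).$$

We have $\partial_y\ln(h*h)=\pi(0)+\langle S(y-U)\rangle$. Differentiating $\Pi$ therefore yields

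$$W(x,u)=2\pi(0)\Pi(u)+2\,{\rm Cov}\big(1_{U>u},\,S(y-U)\big).$$

The covariance is nonnegative because both of its arguments are nondecreasing in $U$. This positivity is Efron's monotonicity theorem [12]. Taking $f(u)=u$ shows that $W$ has unit mass, so it is a Markov kernel.

The symmetry $\Pi(u)+\Pi(y-u)=1$ gives $W(x,u)+W(x,y-u)=2\pi(u)$. Hence

$$\int u\,W(x,u)\,du\le\langle\max(U,y-U)\rangle\le\tfrac34(x+1).\tag{B1}$$

For $x\le7$ we have $|(\ln\pi)'|\le32$, so $\pi$ is bounded below by an absolute constant $c_1>0$. Therefore

$$W(x,u)\ge2c_1^2u\qquad(x\le7,\ 0\le u\le1).\tag{B2}$$

We now use Harris' theorem in the form of Ref. [13], Lemma 2.1 and Theorem 3.1. Suppose that a Markov kernel satisfies $WV\le\gamma_1V+K$ with $V\ge0$ and $\gamma_1<1$. Suppose also that it dominates a fixed nonzero measure on $\{V\le R\}$, for some $R>2K/(1-\gamma_1)$. Then it strictly contracts the seminorm $\inf_b\sup|f-b|/(1+\beta V)$. The number $\beta$ and the contraction factor depend only on these constants and on the mass of the measure.

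By (B1) and (B2), this applies with $V=x$, $\gamma_1=K=3/4$ and $R=7$. The seminorm is (18), and the contraction is uniform over $h\in\mathcal C$.

### 3. The nonlinear map

For $g,h\in\mathcal C$, the functions $h_s=h^{1-s}g^s$ with $0\le s\le1$ also lie in $\mathcal C$. We have $\partial_s\ln Th_s=A_s\ln(g/h)$, where $A_s$ is the operator $A$ built from $h_s$. Differentiating in $x$ and integrating over $s$ gives

$$S[Tg]-S[Th]=\Big(\int_0^1W_s\,ds\Big)\big(S[g]-S[h]\big).\tag{B3}$$

So $T$ is a strict contraction in (18).

## APPENDIX C: THE VALUE OF $\kappa$

By Appendix B, the increments $S[T^{n+1}h]-S[T^nh]$ converge pointwise to $\kappa$ for any $h\in\mathcal C$. By (B3), each increment is an average of the preceding one. So $\kappa$ lies between the infimum and the supremum of $S[Th]-S[h]$. We again write $y=x+1$.

For $h=e^{-x^2/6}$,

$$Th=y\,e^{-y^2/12}\int_{-1/2}^{1/2}e^{-y^2s^2/3}\,ds.$$

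The mean of $s^2$ in this integral is at most $1/12$. Hence

$$S[Th]-S[h]\ge\frac1y+\frac y9-\frac13\ge\frac13.$$

For $h=x+1/2$ we have $Th\propto2y^3+6y^2+3y$, and

$$S[Th]-S[h]=\frac{8y^3+6y^2-12y-3}{4y^4+10y^3-3y}.$$

With $t=y-2\ge-1$, this is at most $9/20$ exactly when

$$22+45t+t^2(324+218t+36t^2)\ge0.$$

The left side is at least $22+45t+142t^2$, which is positive. Thus $1/3\le\kappa\le9/20$.

For $h=1$ all iterates are polynomials. Evaluated by hand, the first six increments at $x=0$ are

$$1,\quad8/13,\quad0.501,\quad0.452,\quad0.428,\quad0.415.$$

Geometric extrapolation suggests $\kappa\approx0.40$. This estimate is used only in Sec. V.

## APPENDIX D: THE INITIAL CONDITION

We let $\gamma\to0$ at fixed $\Lambda$. By Rice's formula, the mean number of upcrossings of a level $s$ by $\varphi(u)+\gamma u$ on $u<0$ is

$$m(s)=\frac{\langle(\varphi'+\gamma)_+\rangle}{\gamma}\int_s^\infty\frac{e^{-t^2/2}}{\sqrt{2\pi}}\,dt.$$

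Define $s_*$ by $m(s_*)=1$, so that $s_*\sim\sqrt{2\ln(1/\gamma)}$. Put $y=s_*(s-s_*)$. Then $m\to e^{-y}$.

We use Cramér's theorem [14]. If the mean number of upcrossings of a high level by $\varphi$ in a long interval tends to $\tau$, then the probability of staying below that level tends to $e^{-\tau}$.

Apply it to intervals of length $\delta/(\gamma s_*)$ separated by unit gaps, and then let $\delta\to0$. These intervals are independent. Rice's formula bounds the contribution of the gaps and of the distant intervals. We obtain

$$P(Y_0<s)\to\exp(-e^{-y}).$$

The event in (8) requires an upcrossing in $(0,\delta]$ and, independently, that the level is not reached on $u\le-1$. Hence

$$p_0(s)\le-m'(s)\,P(Y_0<s+\gamma).$$

In the variable $y$, this bound tends to the Gumbel density, and it is at most $Ce^{-y}$ for $y\ge0$. The density of $s_*(Y_0-s_*)$ therefore converges to the Gumbel density in $L^1$ with any weight $1+e^{ay}$, $0<a<1$.

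For a Gumbel variable, $\langle e^{ay}\rangle=\Gamma(1-a)$. The conditions (11) reduce to

$$a\,\partial_a\ln\Gamma(1-a)-\ln\Gamma(1-a)=\Lambda.$$

The left side is strictly increasing, and the solution has $1-a\sim1/\Lambda$. The corresponding scale is $\sigma=\Lambda/a$, and the center is $s=a^{-1}\ln\Gamma(1-a)\sim\ln\Lambda$. The reweighted density is

$$G(x)=\frac{\sigma\,e^{-(1-a)y}\exp(-e^{-y})}{\Gamma(1-a)},\qquad y=s+\sigma x.$$

It tends to $g_0$ in $E$ as $\Lambda\to\infty$.

For large $\Lambda$ we have $a+1/(2\sigma)<1$. The weighted convergence above then shows that (11) can be solved for small $\gamma$, with $G_0\to G$ in $E$. Finally, $\sigma_0/\gamma\sim\sigma/(\gamma s_*)\to\infty$. A sufficiently small $\gamma_0(D)$ thus meets both requirements of Sec. IV.C.

## REFERENCES

[1] H. Leschhorn, T. Nattermann, S. Stepanow and L.-H. Tang, *Driven Interface Depinning in a Disordered Medium*, arXiv:cond-mat/9603114.

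[2] T. Nattermann, S. Stepanow, L.-H. Tang and H. Leschhorn, J. Phys. II France **2**, 1483 (1992).

[3] O. Narayan and D. S. Fisher, Phys. Rev. B **48**, 7030 (1993).

[4] P. Chauve, P. Le Doussal and K. J. Wiese, Phys. Rev. Lett. **86**, 1785 (2001).

[5] M. N. Semeikin and K. J. Wiese, *Roughness and critical force for depinning at 3-loop order*, arXiv:2310.12801.

[6] P. Le Doussal and K. J. Wiese, *Driven particle in a random landscape*, arXiv:0808.3217.

[7] D. Vandembroucq and S. Roux, arXiv:cond-mat/0401522.

[8] B. Derrida and R. B. Griffiths, Europhys. Lett. **8**, 111 (1989); J. Cook and B. Derrida, J. Stat. Phys. **57**, 89 (1989).

[9] B. Derrida and M. Retaux, arXiv:1401.6919.

[10] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

[11] R. E. Barlow, A. W. Marshall and F. Proschan, Ann. Math. Statist. **34**, 375 (1963).

[12] B. Efron, Ann. Math. Statist. **36**, 272 (1965).

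[13] M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, arXiv:0810.2777.

[14] M. R. Leadbetter, G. Lindgren and H. Rootzén, *Extremes and Related Properties of Random Sequences and Processes* (Springer, 1983), Chaps. 7 and 8.
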